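\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Nonlocal refuge model: singular steady states and the blow-up alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the positive solutions, bounded or not, of the heterogeneous nonlocal equation
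$$\int_\Om K(x,y)u(y)\,dy-k(x)u+a_0(x)u+\la a_1(x)u-\beta(x)u^p=0\quad\text{in }\Om,$$
where $\Om\subset\R^n$ is a bounded domain, $K$ need not be symmetric and the refuge $\{\beta=0\}$ is an arbitrary proper compact subset of $\Ob$. We first give a necessary and sufficient condition for the existence of a positive solution in $L^r(\Om)$, $1\le r\le\infty$. The case $r=\infty$ is a criterion of Coville. We then decide exactly when the branch of solutions blows up in the whole domain, a question so far answered only when the refuge carries a principal eigenfunction. Without such an eigenfunction, either the blow-up is confined to a null set, or it is complete and a positive fraction of the mass concentrates on the boundary of the refuge. We also obtain blow-up profiles and rates, and the long time behaviour of the evolution problem for every $\la\in\R$.
\end{abstract}

\maketitle

\section{Introduction}

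This paper deals with the positive solutions, bounded or not, of
\begin{equation}\label{eq}
\int_\Om K(x,y)u(y)\,dy-k(x)u+a_0(x)u+\la a_1(x)u-\beta(x)u^p=0\quad\text{in }\Om,
\end{equation}
where $k(x):=\int_\Om K(y,x)\,dy$, $p>1$ and $\la\in\R$. Writing
$$\K[u](x):=\int_\Om K(x,y)u(y)\,dy,\qquad b_\la:=k-a_0-\la a_1,$$
these solutions are the steady states of
\begin{equation}\label{parab}
\partial_tu=\K[u]-b_\la u-\beta u^p\quad\text{in }(0,\infty)\times\Ob,\qquad u(0,\cdot)=u^0 .
\end{equation}
Here $u$ is the density of a population with long range dispersal and $\la a_1$ is a control acting on part of the habitat. The \emph{refuge} $\om:=\{x\in\Ob\,|\,\beta(x)=0\}$ is the region free of competition.

When the dispersal is given by an elliptic operator the theory is classical. For a smooth refuge, a positive solution exists exactly when the principal eigenvalue is negative in $\Om$ and positive in the refuge. At the upper threshold the solutions blow up in the refuge and stay locally bounded outside it; see \cite{BO,DH,FKLM,Ou}.

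For nonlocal dispersal without a refuge we refer to \cite{BZ,Cov10}, and to \cite{CMS} for symmetric kernels on measure spaces. Garc\'ia-Meli\'an and Rossi \cite{GMR} introduced a refuge in the equation $J\star u-u+\la u=\beta u^p$. For a smooth refuge they found the existence interval, showed that the solutions blow up in all of $\Om$ at its upper end, and described their profile. Sun, You and Qiao \cite{SYQ} obtained profiles for kernels without compact support, and heterogeneous growth rates are considered in \cite{SLW}. Recently Galise and Kitano \cite{GK} proved complete blow-up, with a two-scale profile, for fully nonlinear operators of fractional order. The profiles in \cite{GK,GMR,SYQ} are all built on a continuous principal eigenfunction of the refuge.

For \eqref{eq} such an eigenfunction may not exist \cite{Cov10,Cov13}. Coville \cite{Cov15} treated this equation by means of the generalised principal eigenvalue, which for a compact set $E\subset\Ob$ reads
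$$\mu_E(\la):=\sup\Big\{\mu\;\Big|\;\exists\,\phi\in C(E),\ \phi>0,\ \int_EK(\cdot,y)\phi(y)\,dy-b_\la\phi+\mu\phi\le0\text{ on }E\Big\}.$$
We write $\mu_\Om$ for $\mu_{\Ob}$ and set $\mu_\emptyset=+\infty$. His main theorem states that a \emph{bounded} positive solution exists if and only if
\begin{equation}\label{cov}
\mu_\Om(\la)<0<\mu_\om(\la)
\end{equation}
(see Example \ref{ex4} about refuges with empty interior). This condition defines an interval $(\la^*,\la^{**})$. He also proved that the supremum of the solution diverges as $\la\uparrow\la^{**}$, and that the blow-up is complete \emph{if} $\mu_\om(\la^{**})$ has an eigenfunction in $L^1(\om)$. This leaves open what happens without such an eigenfunction, and whether there are steady states beyond $\la^{**}$. We answer both questions.

Throughout the paper we assume that
\begin{equation}\label{hyp}
\begin{cases}
\Om\subset\R^n\text{ is bounded, open and connected},\\
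a_0,a_1,\beta\in C(\Ob),\quad a_1\ge0,\quad\beta\ge0,\quad a_1\not\equiv0,\quad\beta\not\equiv0,\\
K\in C(\Ob\times\Ob),\quad K\ge0,\quad K(x,y)\ge c_0\ \text{ for }|x-y|\le\eps_0,
\end{cases}
\end{equation}
for some $c_0,\eps_0>0$. This is the setting of \cite{Cov15}, with connectedness and continuity up to the boundary made explicit. Integrals and null sets refer to Lebesgue measure restricted to $\Om$. Balls, boundaries and neighbourhoods are relative to $\Ob$. A \emph{positive solution} is any measurable $u\ge0$, finite a.e.\ and not a.e.\ zero, that satisfies \eqref{eq} a.e.

We replace $\mu_\om$ by two separate quantities. For $0\le q\in L^1(\Om)$ let $\rho(q)$ be the spectral radius of
$$T_q:C(\Ob)\to C(\Ob),\qquad T_qv:=\K[qv],$$
and put $\rho(q):=+\infty$ if $q:\Om\to[0,\infty]$ is measurable but not integrable. Define
$$q_\la:=\frac{\one_\om}{b_\la^+},\qquad R(\la):=\rho(q_\la),\qquad
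W_\la:=\frac1{b_\la^++\beta^{1/p}}+\Big(\frac{b_\la^-}{\beta}\Big)^{\frac1{p-1}},$$
with the conventions $0/0=0$ and $c/0=+\infty$ for $c>0$. One may think of $R(\la)$ as the reproduction number of the refuge. The explicit weight $W_\la$ is infinite precisely on
$$\Sigma_\la:=\{x\in\om\,|\,b_\la(x)\le0\}.$$
Our first result is the existence criterion.

\begin{theorem}\label{thm1}
Equation \eqref{eq} has a positive solution \textbf{if and only if}
\begin{equation}\label{crit}
\mu_\Om(\la)<0,\qquad R(\la)<1,\qquad W_\la\in L^1(\Om).
\end{equation}
The solution $u_\la$ is unique. It has a representative that is continuous from $\Ob$ to $(0,+\infty]$, and
$$C_\la^{-1}W_\la\le u_\la\le C_\la W_\la\quad\text{on }\Ob$$
for some $C_\la>0$. Hence, for $1\le r\le\infty$, there is a positive solution in $L^r(\Om)$ if and only if $\mu_\Om(\la)<0$, $R(\la)<1$ and $W_\la\in L^r(\Om)$. For $r=\infty$ these conditions are equivalent to \eqref{cov}.
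\end{theorem}

We always use this representative. We next describe the curve $(\la,u_\la)$. With $\sup\emptyset=-\infty$, set
\begin{gather*}
\la^*:=\sup\{\la\,|\,\mu_\Om(\la)\ge0\},\qquad \la^{**}:=\sup\{\la\,|\,\mu_\om(\la)>0\},\\
\la^\sharp:=\sup\{\la\,|\,R(\la)<1,\ W_\la\in L^1(\Om)\}.
\end{gather*}

\begin{theorem}\label{thm2}
We have $\la^{**}\le\la^\sharp$. The solution $u_\la$ exists for $\la^*<\la<\la^\sharp$, and does not exist for $\la\le\la^*$ or $\la>\la^\sharp$. It is nondecreasing in $\la$, and it is bounded exactly when $\la<\la^{**}$. Moreover
\begin{equation}\label{lower}
\la^*>-\infty\iff \rho\big(\one_{\{a_1=0\}}/b_0^+\big)<1\ \text{ and }\ 1/b_\la^+\in L^1(\Om)\text{ for some }\la .
\end{equation}
Let $\ell\in\R$ satisfy $\la^*<\ell\le\la^\sharp$. Then $R(\ell)\le1$, and exactly one of the following cases occurs:
$$\mathrm{(A)}\ R(\ell)<1,\ W_\ell\in L^1(\Om);\qquad
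\mathrm{(B)}\ R(\ell)<1,\ W_\ell\notin L^1(\Om);\qquad
\mathrm{(C)}\ R(\ell)=1.$$
As $\la\uparrow\ell$ we have the following alternative.
\begin{itemize}
\item[(i)] In case $\mathrm{(A)}$, $u_\la\to u_\ell$ in $L^1(\Om)$ and locally uniformly in $\Ob\setminus\Sigma_\ell$, and $u_\la(x)\to+\infty$ exactly on the null set $\Sigma_\ell$. If $\ell=\la^{**}$, then $\Sigma_\ell\ne\emptyset$ and $(\ell-\la)u_\la\to\K[u_\ell]/a_1\in(0,\infty)$ on $\Sigma_\ell$.
\item[(ii)] In cases $\mathrm{(B)}$ and $\mathrm{(C)}$, $\ell=\la^\sharp$ and $u_\la\to+\infty$ uniformly in $\Ob$.
\end{itemize}
\end{theorem}

The blow-up has a different shape in cases (B) and (C). To describe it, let $m_\la:=\int_\Om u_\la$, let $\K^*$ be the operator with kernel $K(y,x)$, and put
\begin{equation}\label{G}
H_\la(x,t):=b_\la(x)t+\beta(x)t^p,\qquad G_\la(x,s):=\sup\{t\ge0\,|\,H_\la(x,t)\le s\},\quad s\in[0,\infty].
\end{equation}
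In case (C) we ask that the refuge be irreducible:
\begin{equation}\label{irr}
\begin{cases}
\text{every ball centred in $\om$ meets $\om$ in a set of positive measure;}\\
\text{for all $x,y\in\om$ there are $x=x_0,\dots,x_N=y$ in $\om$ with $K(x_i,x_{i+1})>0$.}
\end{cases}
\end{equation}
This holds, for instance, when $\om$ is the closure of a connected open set.

\begin{theorem}\label{thm3}
Let $\ell$ be as in Theorem \ref{thm2} and let $\la\uparrow\ell$.
\begin{itemize}
\item[(i)] In case $\mathrm{(B)}$, let $S$ be the set of points with no neighbourhood on which $W_\ell$ is integrable. Then $\emptyset\ne S\subset\partial\om\cap\Sigma_\ell$, and every weak-$*$ limit point of $m_\la^{-1}u_\la\,dx$ has the form
$$\sigma+q_\ell w\,dx,\qquad w=(I-T_{q_\ell})^{-1}\int K(\cdot,y)\,d\sigma(y),$$
where $\sigma\neq0$ is a nonnegative measure supported in $S$. If $S=\{x_0\}$, the limit is unique and
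\begin{equation}\label{rateB}
\frac1{m_\la}\int_{\Om\setminus\om}G_\la\big(x,m_\la w(x_0)\big)\,dx\to\sigma(\{x_0\}).
\end{equation}
\item[(ii)] In case $\mathrm{(C)}$, assume \eqref{irr}. There are unique nonnegative $\psi,\psi^*\in C(\Ob)$ with
$$\K[q_\ell\psi]=\psi,\qquad\K^*[q_\ell\psi^*]=\psi^*,\qquad\int_\om q_\ell\psi=\int_\om q_\ell\psi\psi^*=1 .$$
We have $u_\la/m_\la\to q_\ell\psi$ in $L^1(\Om)$ and $u_\la/m_\la^{1/p}\to(\psi/\beta)^{1/p}$ locally uniformly in $\Ob\setminus\om$. The mass obeys
\begin{equation}\label{rateC}
\frac1{m_\la}\int_{\Om\setminus\om}\psi^*\,G_\la(x,m_\la\psi)\,dx\ \sim\ D_\la:=(\ell-\la)\int_\om\frac{a_1\psi\psi^*}{b_\ell\, b_\la}\,dx .
\end{equation}
\end{itemize}
\end{theorem}

Corollary \ref{cor} and Section \ref{s-ex} turn \eqref{rateB} and \eqref{rateC} into explicit rates. Finally, it is \eqref{crit}, and not \eqref{cov}, that decides whether the total population stays finite.

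\begin{theorem}\label{thm4}
Let $\la\in\R$, and let $u$ solve \eqref{parab} with $u^0\in C(\Ob)$, $u^0\ge0$, $u^0\not\equiv0$. As $t\to\infty$:
\begin{itemize}
\item[(i)] if $\mu_\Om(\la)\ge0$, then $u(t,\cdot)\to0$ in $L^1(\Om)$;
\item[(ii)] if \eqref{crit} holds, then $u(t,\cdot)\to u_\la$ pointwise in $\Ob$, locally uniformly in $\Ob\setminus\Sigma_\la$, and in $L^r(\Om)$ for every $r\in[1,\infty]$ such that $W_\la\in L^r(\Om)$;
\item[(iii)] in all other cases, $u(t,\cdot)\to+\infty$ uniformly in $\Ob$.
\end{itemize}
\end{theorem}

Let us compare these statements with earlier work. At $\ell=\la^{**}$, case (C) is the hypothesis under which complete blow-up is proved in \cite[Theorem 1.3(ii)]{Cov15}. Cases (A) and (B) are new to our knowledge, and both occur when the refuge is a ball. The blow-up set can be a single point (Example \ref{ex1}). No condition on the linear operator and the refuge alone can characterise complete blow-up (Example \ref{ex2}). One can also have $\la^{**}<\la^\sharp=+\infty$ (Example \ref{ex3}). The equivalence \eqref{lower} settles the case left undecided in the trichotomy of \cite[Theorem 1.2]{Cov15}.

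The two scales in Theorem \ref{thm3}(ii) go back to \cite{GMR,SYQ}. We claim no novelty for that statement, or for Corollary \ref{cor}, in their setting of a convolution equation with a smooth refuge. What is added is the treatment of general kernels, rough refuges and unbounded eigenfunctions $q_\ell\psi$, which can change the rate. We do not identify the profile in case (C) when \eqref{irr} fails.

The proofs rest on writing \eqref{eq} as $u=G_\la(\cdot,\K[u])$, where $\K[u]$ is continuous even if $u$ is not. The operator $T_q$ is a known tool for the \emph{linear} problem, where it separates integrable from singular eigenmeasures \cite{BB,Cov13,Gr,VX}. It also appears in the last proof of \cite{Cov15}. Our comparison lemma follows Krasnosel'skii's argument for concave operators \cite{Kr}, and we borrow from \cite{Cov15} the idea of testing against an adjoint eigenfunction of the refuge.

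Section \ref{s-pre} collects the properties of $\rho$ and $G_\la$. Theorems \ref{thm1}--\ref{thm4} are proved in Sections \ref{s-crit}--\ref{s-evol}, in that order, and Section \ref{s-ex} contains the examples.

\section{Preliminaries}\label{s-pre}

When $\la$ is fixed we drop it from $b,H,G,W,\Sigma$ and $\mu_E$. Every nonempty open subset of $\Ob$ has positive measure. Since $\Ob$ is connected,
\begin{equation}\label{conn}
\text{if }\emptyset\neq P\subset\Ob\text{ and }B(x,\eps_0)\subset P\text{ for all }x\in P,\text{ then }P=\Ob .
\end{equation}
By Ascoli's theorem, $\K$ and $\K^*$ are compact from $L^1(\Om)$ to $C(\Ob)$.

\begin{lemma}\label{pos}
Let $0\le f\in L^1(\Om)$, $f\ne0$, and suppose that $f>0$ a.e.\ on $\{\K[f]>0\}$. Then $\K[f]>0$ on $\Ob$. The same holds for $\K^*$.
\end{lemma}

\begin{proof}
The open set $P:=\{\K[f]>0\}$ is nonempty by \eqref{hyp}. If $x\in P$ and $z\in B(x,\eps_0)$, then $f>0$ a.e.\ on the nonempty open set $P\cap B(z,\eps_0)$, so $z\in P$. Now apply \eqref{conn}.
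\end{proof}

We use two classical theorems. By the Krein--Rutman theorem \cite{KR}, if a compact positive operator on $C(\Ob)$ has positive spectral radius, then this radius is an eigenvalue with a nonnegative eigenfunction, and an eigenvalue of the adjoint with a nonnegative eigenmeasure. By \cite{Ne}, the spectral radius is continuous in operator norm at every compact operator.

\begin{proposition}\label{rho}
\begin{itemize}
\item[(i)] The map $\rho$ is nondecreasing, positively homogeneous and continuous for the $L^1$ norm. If $q\ne0$ then $\rho(q)>0$. If $q_j\uparrow q$ a.e., then $\rho(q_j)\to\rho(q)$, whether or not $q$ is integrable.
\item[(ii)] If $0\le q\in L^1$ and $q\ne0$, there are nonzero nonnegative $\psi,\psi^*\in C(\Ob)$ with $\K[q\psi]=\rho(q)\psi$ and $\K^*[q\psi^*]=\rho(q)\psi^*$. If $q>0$ a.e., all such functions are positive on $\Ob$.
\item[(iii)] If $0\le q\le\tilde q\in L^1$, $\tilde q>0$ a.e.\ and $q\ne\tilde q$, then $\rho(q)<\rho(\tilde q)$.
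\end{itemize}
\end{proposition}

\begin{proof}
(i) The operator $T_q$ is compact and positive, and $\|T_q-T_{\tilde q}\|\le\|K\|_\infty\|q-\tilde q\|_1$. Also
\begin{equation}\label{gelfand}
\rho(q)=\lim_{j\to\infty}\|T_q^j1\|_\infty^{1/j}.
\end{equation}
The first sentence follows. On a ball $B$ of radius $\eps_0/2$ we have $T_q^j1\ge(c_0\int_Bq)^j$, so $\rho(q)\ge c_0\int_Bq$. Finitely many such balls cover $\Ob$. This gives $\rho(q)>0$ for $q\neq0$, and $\rho(q_j)\to\infty$ when $q_j\uparrow q\notin L^1$. If $q\in L^1$ we use the continuity.

(ii) The Krein--Rutman theorem gives $\psi$ and an eigenmeasure $\nu$. Set $\psi^*:=\rho(q)^{-1}\int K(x,\cdot)\,d\nu(x)$. The equation for $\nu$ says that $d\nu=q\psi^*dx$, which yields the equation for $\psi^*$. Positivity follows from Lemma \ref{pos}.

(iii) Suppose that $\rho(q)=\rho(\tilde q)$, so that $q\neq0$. Take $\psi$ for $q$ and $\tilde\psi^*>0$ for $\tilde q$ as in (ii). Multiplying $\K[q\psi]=\rho(q)\psi$ by $\tilde q\tilde\psi^*$ and integrating gives $\int(\tilde q-q)\psi\tilde\psi^*=0$. Thus $q\psi=\tilde q\psi$, and $\psi$ is also an eigenfunction for $\tilde q$. By (ii), $\psi>0$. Hence $q=\tilde q$, a contradiction.
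\end{proof}

It is clear from the definition that $\mu_E$ is nondecreasing in $b$, and that adding a constant to $b$ adds the same constant to $\mu_E$. So for $E\neq\emptyset$ the function $\la\mapsto\mu_E(\la)$ is nonincreasing and continuous.

\begin{proposition}\label{mu}
\begin{itemize}
\item[(i)] For $E$ compact, $\mu_E>0$ if and only if $b>0$ on $E$ and $\rho(\one_E/b)<1$.
\item[(ii)] $\mu_\Om<0$ if and only if $\rho(1/b^+)>1$.
\item[(iii)] If $\mu_\Om<0$, there is a positive $\zeta\in C(\Ob)$ with $\K[\theta\zeta]\ge H(\cdot,\theta\zeta)$ for all $\theta\in(0,1]$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume $E\ne\emptyset$. Let $\phi$ be a test function for some $\mu>0$. Then $b\ge\mu$ on $E$. With $q:=\one_E/b$ and $v:=b\phi$ we have $\K[qv]\le\theta v$ on $E$, where $\theta:=1-\mu/\max_Eb<1$. Hence $T_q^j1\le C\theta^j$ on $E$ and $T_q^{j+1}1\le C'\theta^j$ on $\Ob$, so $\rho(q)\le\theta$. Conversely, if $b>0$ on $E$ and $\rho(q)<1$, put $\phi:=b^{-1}\sum_{j\ge0}T_q^j1$ on $E$. Then $\K[\one_E\phi]-b\phi=-1$ on $E$, so $\mu_E\ge1/\max_E\phi>0$.

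(ii) By (i), $\mu_\Om\ge0$ if and only if $b+\eta>0$ and $\rho(1/(b+\eta))<1$ for all $\eta>0$. Letting $\eta\downarrow0$, this implies $\rho(1/b^+)\le1$. Conversely, if $\rho(1/b^+)\le1$, then $b>0$ a.e.\ and $b\ge0$ on $\Ob$. For each $\eta>0$ there is $\theta<1$ with $1/(b+\eta)\le\theta/b^+$, so $\rho(1/(b+\eta))<1$.

(iii) By (ii) and Proposition \ref{rho}, there is $\eta>0$ such that $q:=1/(b^++\eta)$ satisfies $\rho(q)>1$. Let $\psi>0$ be an associated eigenfunction and $\zeta:=q\psi$. Then $\K[\zeta]\ge(b+\eta)\zeta$. It remains to normalise $\psi$ so that $\beta\zeta^{p-1}\le\eta$.
\end{proof}

We now turn to the function $G$ defined in \eqref{G}.

\begin{lemma}\label{lemG}
\begin{itemize}
\item[(i)] For $t\in[0,\infty)$, we have $t\le G(x,s)$ if and only if $H(x,t)\le s$. If $x\in\Sigma$, then $G(x,\cdot)\equiv+\infty$. If $x\notin\Sigma$, then $G(x,\cdot)$ is finite, continuous, strictly increasing and unbounded on $[0,\infty)$, and $H(x,G(x,s))=s$. For $s>0$ there is no other root.
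\item[(ii)] $G_\la(x,s)$ is nondecreasing in $\la$, and continuous from $\R\times\Ob\times(0,\infty]$ to $(0,\infty]$.
\item[(iii)] Let $x\notin\Sigma$. On $(0,\infty)$ the function $s\mapsto G(x,s)/s$ is nonincreasing, tends to $q_\la(x)$ at infinity, and satisfies $q_\la(x)\le G(x,s)/s\le1/b^+(x)$. If $x\notin\om$, the monotonicity and both inequalities are strict.
\item[(iv)] There is $C_p>0$, depending only on $p$, such that $C_p^{-1}W\le G(\cdot,1)\le C_pW$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $H\le0$. For $x\notin\Sigma$, the convex function $H(x,\cdot)$ is nonpositive on $[0,G(x,0)]$ and is an increasing bijection from $[G(x,0),\infty)$ onto $[0,\infty)$. This proves (i). It also shows that, for $s,t>0$, $G>t$ is equivalent to $H(x,t)<s$ and $G<t$ is equivalent to $H(x,t)>s$. These conditions are open in $(\la,x,s)$, and $H_\la$ is nonincreasing in $\la$, whence (ii). Assertion (iii) follows from $s/G=b+\beta G^{p-1}$.

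For (iv), let $x\notin\Sigma$ and $g:=G(x,1)$. If $b\ge0$, then $bg+(\beta^{1/p}g)^p=1$ gives $1\le(b+\beta^{1/p})g\le2$. If $b<0$, then $\beta g^p=1+b^-g$ gives $X\le g\le2^{1/(p-1)}X$, where $X:=\max\{\beta^{-1/p},(b^-/\beta)^{1/(p-1)}\}$.
\end{proof}

In particular,
\begin{equation}\label{sub}
\min\{1,\tau\}\,G(x,s)\le G(x,\tau s)\le\max\{1,\tau\}\,G(x,s)\qquad\text{for }s,\tau\in(0,\infty).
\end{equation}

\section{Optimal existence criterion}\label{s-crit}

In this section we prove Theorem \ref{thm1}. We call a nonnegative $U\in L^1(\Om)$ a \emph{subsolution} if $U\le G(\cdot,\K[U])$ a.e., and a \emph{supersolution} if $U\ne0$ and $U\ge G(\cdot,\K[U])$ a.e.

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] If $U_1$ is a subsolution and $U_2$ a supersolution, then $U_1\le U_2$ a.e.
\item[(ii)] If $\mu_\Om<0$ and there is a supersolution, then \eqref{eq} has a positive solution.
\end{itemize}
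\end{lemma}

\begin{proof}
(i) Let $v_i:=\K[U_i]$. The set $\Sigma$ is null because $U_2\in L^1$, and $v_2>0$ on $\Ob$ by Lemma \ref{pos}. Suppose that $\tau:=\max(v_1/v_2)>1$. Almost everywhere,
$$U_1\le G(\cdot,v_1)\le G(\cdot,\tau v_2)\le\tau G(\cdot,v_2)\le\tau U_2 .$$
If $v_1(x)=\tau v_2(x)$, then $\K[\tau U_2-U_1](x)=0$, so all these inequalities are equalities a.e.\ in $B(x,\eps_0)$. By Lemma \ref{lemG}(i),(iii) and continuity, $v_1=\tau v_2$ and $\beta=0$ in this ball. Then \eqref{conn} gives $\beta\equiv0$, a contradiction. Hence $v_1\le v_2$, and $U_1\le G(\cdot,v_1)\le G(\cdot,v_2)\le U_2$.

(ii) Let $U$ be a supersolution. The function $\zeta$ of Proposition \ref{mu} is a subsolution, so $\zeta\le U$. The sequence $\zeta_0:=\zeta$, $\zeta_{j+1}:=G(\cdot,\K[\zeta_j])$ is nondecreasing and bounded by $U$. Its limit $u\in L^1$ satisfies $u=G(\cdot,\K[u])$ by monotone convergence. Thus $H(\cdot,u)=\K[u]$ a.e.
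\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with necessity. Let $u$ be a positive solution and $v:=\K[u]$. Every ball $B$ of radius $\eps_0/2$ contains a point $x$ with $c_0\int_Bu\le v(x)=H(x,u(x))<\infty$. Hence $u\in L^1(\Om)$ and $v\in C(\Ob)$. Since $H(x,0)=0$, Lemma \ref{pos} gives $v>0$ on $\Ob$. Therefore $\Sigma$ is null and
$$u=G(\cdot,v)\quad\text{a.e.}$$
The right-hand side is the announced representative. By \eqref{sub} and Lemma \ref{lemG}(iv) it is comparable to $W$, so $W\in L^1(\Om)$.

Next let $q:=u/v\in L^1(\Om)$. Since $T_qv=v>0$, \eqref{gelfand} gives $\rho(q)=1$. By Lemma \ref{lemG}(iii), $q_\la\le q\le1/b^+$ a.e., with strict inequalities on $\Om\setminus\om$. Proposition \ref{rho}(iii) yields
$$R(\la)<1<\rho(1/b^+),$$
the second inequality being trivial if $1/b^+\notin L^1$. By Proposition \ref{mu}(ii), \eqref{crit} holds. We have also shown that a positive solution is both a subsolution and a supersolution, so it is unique by Lemma \ref{comp}(i).

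For sufficiency, by Lemma \ref{comp}(ii) it is enough to prove the following.

\begin{claim}
If $R(\la)<1$ and $W\in L^1(\Om)$, there is a supersolution.
\end{claim}

Indeed, let $\chi:=\sum_{j\ge0}T_{q_\la}^j1\in C(\Ob)$, so that $\chi\ge1$ and $\K[q_\la\chi]=\chi-1$. For $M\ge1$ put $U_M:=G(\cdot,M\chi)$. By \eqref{sub} and Lemma \ref{lemG}, $U_M/M\le C_p\|\chi\|_\infty W$, and $U_M/M\to q_\la\chi$ a.e.\ as $M\to\infty$. The convergence therefore holds in $L^1(\Om)$, and $\K[U_M]/M\to\chi-1$ uniformly. For large $M$ we get $\K[U_M]\le M\chi$, hence $G(\cdot,\K[U_M])\le U_M$. This proves the claim.

Lastly, by Lemma \ref{lemG}(ii),(iv), $W\in L^\infty(\Om)$ if and only if $\Sigma=\emptyset$, that is, $b>0$ on $\om$. By Proposition \ref{mu}(i), this condition together with $R(\la)<1$ is equivalent to $\mu_\om>0$.
\end{proof}

\section{The partially controlled problem: the blow-up alternative}\label{s-branch}

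Here we prove Theorem \ref{thm2}. The key point is that infinite mass spreads to the whole domain.

\begin{lemma}\label{spread}
Let $U:\Ob\to[0,\infty]$ be measurable, with $U\ge G(\cdot,\K[U])$ everywhere. If $U\notin L^1(\Om)$, then $U\equiv+\infty$.
\end{lemma}

\begin{proof}
We have $U(x)=\infty$ whenever $\int_{B(x,\eps_0)}U=\infty$. Some ball of radius $\eps_0/2$ carries infinite mass, so $U=\infty$ on it. Thus the interior $P$ of $\{U=\infty\}$ is nonempty. For the same reason it contains $B(x,\eps_0)$ for each $x\in P$, and \eqref{conn} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By continuity and monotonicity, $\mu_\Om(\la)<0$ means $\la>\la^*$, and $\mu_\om(\la)>0$ means $\la<\la^{**}$. The latter implies $R(\la)<1$ and $W_\la\in L^\infty$, so $\la^{**}\le\la^\sharp$. Since $R(\la)$ and $G_\la(\cdot,1)$ are nondecreasing in $\la$, the statements on existence and boundedness follow from Theorem \ref{thm1}. If $\la<\la'$, then $u_\la$ is a subsolution for $\la'$. Thus $u_\la\le u_{\la'}$ a.e., hence everywhere by continuity.

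We now prove \eqref{lower}. Let $\hat q:=\one_{\{a_1=0\}}/b_0^+$. By Proposition \ref{mu}(ii), $\la^*>-\infty$ if and only if $\rho(1/b_\la^+)\le1$ for some $\la$. In that case $1/b_\la^+\in L^1$, and $\rho(\hat q)<1$ by Proposition \ref{rho}(iii), because $\hat q=\one_{\{a_1=0\}}/b_\la^+$ and $a_1\not\equiv0$. Conversely, if some $1/b_\la^+$ is integrable, then $1/b_\la^+\downarrow\hat q$ in $L^1$ as $\la\to-\infty$. So $\rho(\hat q)<1$ gives $\rho(1/b_\la^+)<1$ for $\la$ negative enough.

Finally let $\la\uparrow\ell$. Since $q_\la\uparrow q_\ell$, we have $R(\ell)=\lim R(\la)\le1$. Let $U:=\lim u_\la$. By monotone convergence and Lemma \ref{lemG}(ii),
$$U=G_\ell(\cdot,\K[U])\quad\text{on }\Ob .$$
If $U\in L^1$, it is a positive solution for $\la=\ell$, and we are in case (A) by Theorem \ref{thm1}.

\subsection*{Case (A)}
Here $u_\ell$ exists and $U\le u_\ell$, so $U=u_\ell$ by uniqueness. The convergence follows from the monotone convergence theorem and Dini's theorem. If $\ell=\la^{**}$, then $\mu_\om(\ell)=0$ and $R(\ell)<1$, so $\Sigma_\ell\neq\emptyset$ by Proposition \ref{mu}(i). Moreover $b_\la>0$ on $\om$ for $\la<\ell$. On $\Sigma_\ell$ we thus have $b_\ell=0$, $a_1>0$ and $(\ell-\la)a_1u_\la=\K[u_\la]\to\K[u_\ell]$.

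\subsection*{Cases (B) and (C)}
Here $\ell=\la^\sharp$ and $U\notin L^1$. Lemma \ref{spread} gives $U\equiv+\infty$. By Dini's theorem, the continuous functions $1/u_\la$ tend to $0$ uniformly.
\end{proof}

Given that $R(\ell)\le1$, case (C) holds if and only if there is a nonzero $\phi\ge0$ in $L^1(\om)$ with $\K[\one_\om\phi]=b_\ell\phi$ a.e.\ in $\om$. Indeed, such a $\phi$ gives the fixed point $\psi=\K[\one_\om\phi]$ of $T_{q_\ell}$, and a nonzero fixed point $\psi\ge0$ gives $\phi=q_\ell\psi$. This justifies the comparison with \cite{Cov15} made in the introduction.

\section{The partially controlled problem: profiles and rates}\label{s-prof}

In this section we are in case (B) or (C), and $\la\uparrow\ell$. We write $m=m_\la$ and $w_\la:=\K[u_\la]/m$. Thus $m\to\infty$ and $u_\la=G_\la(\cdot,mw_\la)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
Define the compact set $S$ as in the statement, in both cases. The weight $W_\ell$ is locally bounded off $\Sigma_\ell$. On $\om$ it equals $q_\ell$, which is integrable because $R(\ell)\le1$. Hence $S\subset\partial\om\cap\Sigma_\ell$. If $E\subset\Ob\setminus S$ is compact, then $W_\ell\in L^1(E)$; in particular $S\neq\emptyset$ in case (B). By Lemma \ref{lemG} and dominated convergence, for any $C>0$,
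\begin{equation}\label{away}
\frac1m\int_{E\setminus\om}G_\la(x,Cm)\,dx\le\frac1m\int_{E\setminus\om}G_\ell(x,Cm)\,dx\to0 .
\end{equation}

The functions $w_\la$ are equicontinuous and bounded by $\|K\|_\infty$. So any sequence $\la\uparrow\ell$ has a subsequence along which $w_\la\to w$ uniformly and $m^{-1}u_\la\one_{\Om\setminus\om}\,dx$ converges weak-$*$ to a measure $\sigma\ge0$. By \eqref{away}, $\sigma$ is supported in $S$. On $\om$ we have $u_\la/m=q_\la w_\la\to q_\ell w$ in $L^1$. Passing to the limit,
\begin{equation}\label{limit}
w=T_{q_\ell}w+\int K(\cdot,y)\,d\sigma(y),\qquad\sigma(\Ob)+\int_\om q_\ell w=1 .
\end{equation}

\subsection*{Case (B)}
Since $R(\ell)<1$, \eqref{limit} gives the formula for $w$, and then $\sigma\ne0$. If $S=\{x_0\}$, then $\sigma$ is a multiple of the Dirac mass at $x_0$, and the second equation in \eqref{limit} fixes this multiple. So the whole family converges, and $w(x_0)\ge c_0\,\sigma(\{x_0\})>0$.

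Let $\eta\in(0,1)$. On a small ball $B$ centred at $x_0$, and for $\la$ near $\ell$, we have $|w_\la/w(x_0)-1|\le\eta$. By \eqref{sub}, the ratio $u_\la/G_\la(\cdot,mw(x_0))$ lies in $[1-\eta,1+\eta]$ on $B\setminus\om$. By \eqref{away}, the integrals of both functions over $\Om\setminus(\om\cup B)$ are $o(m)$. This proves \eqref{rateB}.

\subsection*{Case (C): the profile}
Proposition \ref{rho}(ii) provides $\psi$ and $\psi^*$. Let $z\ge0$ be any fixed point of $T_{q_\ell}$, and suppose that $z(x)=0$ for some $x\in\om$. By the first line of \eqref{irr}, $z(y)=0$ for all $y\in\om$ with $K(x,y)>0$. By the second line, $z=0$ on $\om$, and so $z\equiv0$. In particular $\psi>0$ on $\om$.

For a general fixed point $z\geq0$, the function $z-(\min_\om z/\psi)\psi$ is a fixed point that is nonnegative on $\om$, hence on $\Ob$. It vanishes somewhere in $\om$, so $z$ is a multiple of $\psi$. The same reasoning applies to $\psi^*$. We normalise both functions as in the statement.

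Multiplying the first equation of \eqref{limit} by $q_\ell\psi^*$ and integrating gives $\int\psi^*d\sigma=0$. As $\psi^*>0$ on $\om\supset S$, we get $\sigma=0$, and then $w=\psi$. Therefore $w_\la\to\psi$ uniformly and $u_\la/m\to q_\ell\psi$ in $L^1(\Om)$.

The number $\xi:=m^{-1/p}G_\la(x,ms)$ solves $\beta\xi^p+m^{1/p-1}b_\la\xi=s$. If $\beta(x)$ stays away from $0$ and $s\ge0$ is bounded, then $\xi$ is bounded, and so
\begin{equation}\label{outer}
m^{-1/p}G_\la(x,ms)\to(s/\beta(x))^{1/p}\quad\text{uniformly in such $x$ and $s$}.
\end{equation}
Taking $s=w_\la(x)$ gives the profile in $\Ob\setminus\om$.

\subsection*{Case (C): the rate}
For $\la$ near $\ell$, choose $\psi_\la^*\ge0$ with $\K^*[q_\la\psi_\la^*]=R(\la)\psi_\la^*$ and $\|\psi_\la^*\|_\infty=\|\psi^*\|_\infty$. We have $R(\la)\to1$ and $q_\la\to q_\ell$ in $L^1$. By compactness of $\K^*$ and uniqueness of $\psi^*$, it follows that $\psi_\la^*\to\psi^*$ uniformly. Fubini's theorem gives
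$$\int_\om q_\la\psi_\la^*\,\K[f]=R(\la)\int_\Om\psi_\la^*f\qquad\text{for all }f\in L^1(\Om).$$
Take $f=u_\la$, for which $q_\la\K[f]=\one_\om u_\la$, and then $f=q_\ell\psi$. We obtain
\begin{equation}\label{ident}
(1-R(\la))\int_\Om\psi_\la^*u_\la=\int_{\Om\setminus\om}\psi_\la^*u_\la,\qquad
(1-R(\la))\int_\om q_\ell\psi\psi_\la^*=\int_\om(q_\ell-q_\la)\psi\psi_\la^* .
\end{equation}
On $\om$ we have $q_\ell-q_\la=(\ell-\la)a_1/(b_\ell b_\la)$ a.e., and $\psi_\la^*/\psi^*\to1$ uniformly. So the second identity gives $1-R(\la)\sim D_\la$. Since $\int_\Om\psi_\la^*u_\la\sim m$, the first one gives $mD_\la\sim\int_{\Om\setminus\om}\psi_\la^*u_\la$.

It remains to replace $\psi_\la^*u_\la$ by $\psi^*G_\la(\cdot,m\psi)$ in the last integral. Let $V$ be an open neighbourhood of $\om$ on which $\psi$ and $\psi^*$ are bounded below by a positive constant. On $V\setminus\om$ the ratio of the two integrands tends to $1$ uniformly, by \eqref{sub}. On $\Ob\setminus V$ their difference is uniformly $o(m^{1/p})$, by \eqref{outer}. The open set $V\setminus\om$ is nonempty since $\Ob$ is connected, so \eqref{outer} also shows that both integrals are at least $cm^{1/p}$ for some $c>0$. This proves \eqref{rateC}.
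\end{proof}

For a smooth refuge, \eqref{rateC} can be solved for $m_\la$. Below, $\mathrm B$ is Euler's Beta function and $\nu$ is the outer unit normal to $\om$. Note that $b_\ell$ may vanish inside $\om$.

\begin{corollary}\label{cor}
In case $\mathrm{(C)}$, let $\om\subset\Om$ be the closure of a $C^2$ domain, with $b_\ell>0$ on $\partial\om$. Suppose that $\gamma>0$ and that $t^{-\gamma}\beta(z+t\nu(z))\to\beta_0(z)>0$ as $t\downarrow0$, uniformly for $z\in\partial\om$. Then
$$m_\la\sim\begin{cases}
(\Lambda/D_\la)^{\frac p{p-1}}&\text{if }\gamma<p,\\[2pt]
(\Lambda\,|\log D_\la|/D_\la)^{\frac p{p-1}}&\text{if }\gamma=p,\\[2pt]
(\Lambda/D_\la)^{\frac\gamma{p-1}}&\text{if }\gamma>p,
\end{cases}$$
where $\Lambda$ equals, respectively,
$$\int_{\Om\setminus\om}\psi^*\Big(\frac\psi\beta\Big)^{\frac1p},\qquad
\int_{\partial\om}\psi^*\Big(\frac\psi{\beta_0}\Big)^{\frac1p},\qquad
\mathrm B\Big(1-\frac p\gamma,1+\frac1\gamma\Big)\int_{\partial\om}\psi^*\Big(\frac\psi{b_\ell}\Big)^{1-\frac p\gamma}\Big(\frac\psi{\beta_0}\Big)^{\frac1\gamma}.$$
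\end{corollary}

\begin{proof}
Let $h:=G_\la(\cdot,m\psi)/m$ and $\tau:=m^{-(p-1)/\gamma}$. Then $b_\la h+\tau^{-\gamma}\beta h^p=\psi$ off $\om$, and $D_\la\sim\int_{\Om\setminus\om}\psi^*h$. In a thin collar $x=z+t\nu(z)$, $0<t<t_0$, we have $b_\la\ge c$ and $\beta\ge ct^\gamma$. Hence
\begin{equation}\label{dom}
h\le C\min\{1,(\tau/t)^{\gamma/p}\}.
\end{equation}
Outside any fixed collar, $h=O(\tau^{\gamma/p})$ by \eqref{outer}.

If $\gamma<p$, then \eqref{outer}, \eqref{dom} and dominated convergence give $D_\la\sim\Lambda\tau^{\gamma/p}$.

If $\gamma>p$, put $t=\tau s$. Then $h$ converges to the positive root $h_0(z,s)$ of $b_\ell(z)h_0+\beta_0(z)s^\gamma h_0^p=\psi(z)$. By \eqref{dom} and dominated convergence, $D_\la/\tau\to\int_{\partial\om}\psi^*\int_0^\infty h_0\,ds$. Integrating the inverse function of $h_0(z,\cdot)$, we find
$$\int_0^\infty h_0\,ds=\int_0^{\psi/b_\ell}\Big(\frac{\psi-b_\ell y}{\beta_0y^p}\Big)^{1/\gamma}dy .$$
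Rescaling $y$ by $\psi/b_\ell$ gives $D_\la\sim\Lambda\tau$.

If $\gamma=p$, fix a large $L$. The points at distance at most $L\tau$, or at least $1/L$, from $\om$ contribute $O(\tau)$. In between, $h\le C/L$ by \eqref{dom}. So the ratio of $h$ to $(\psi(z)/\beta_0(z))^{1/p}\tau/t$ is as close to $1$ as we wish when $L$ is large, uniformly in $\la$. Integrating, and letting first $\la\uparrow\ell$ and then $L\to\infty$, we get $D_\la\sim\Lambda\tau|\log\tau|$. In particular $\log D_\la\sim\log\tau$.

In each case it remains to solve for $m$.
\end{proof}

\section{The evolution problem}\label{s-evol}

We now prove Theorem \ref{thm4}. With $u^p$ read as $|u|^{p-1}u$, problem \eqref{parab} is a locally Lipschitz differential equation in $C(\Ob)$.

We need to compare $u$ with unbounded barriers. Let $0\le U\in L^1(\Om)$ satisfy $\K[U]\le H(\cdot,U)$ a.e. For a.e.\ $x$, the function $z:=(u-U)^+$ satisfies $\partial_tz\le\K[z]+\|b\|_\infty z$. Integrating over $\Om$ and using Gronwall's lemma, we see that the inequality $u\le U$ a.e.\ is preserved in time. The same holds with both inequalities reversed. In particular $u\ge0$. Then $\partial_tu\le C\|u\|_\infty$, so the solution is global.

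Moreover $u(1,\cdot)>0$ on $\Ob$. Indeed, for a large $C$ we have $\partial_t(e^{Ct}u)\ge\K[u]\ge0$ on $[0,1]$. If $u(1,x)=0$, then $\K[u](t,x)=0$ for $t\le1$, so $u(1,\cdot)=0$ on $B(x,\eps_0)$. By \eqref{conn}, $u(1,\cdot)\equiv0$, which forces $u^0\equiv0$.

\begin{proof}[Proof of Theorem \ref{thm4}]
By Lemma \ref{lemG}(i), at any point $(t,x)$ and for $s\ge0$, $\eta>0$,
\begin{equation}\label{ode}
\begin{aligned}
\K[u]\le s\ \text{ and }\ u\ge G(x,s+\eta)\quad&\Longrightarrow\quad\partial_tu\le-\eta,\\
\K[u]\ge s+\eta\ \text{ and }\ u\le G(x,s)\quad&\Longrightarrow\quad\partial_tu\ge\eta .
\end{aligned}
\end{equation}
Let $\underline u$ and $\overline u$ be the pointwise lower and upper limits of $u(t,\cdot)$ as $t\to\infty$. By \eqref{ode}, $\overline u\le G(\cdot,\limsup\K[u])$, and $\underline u\ge G(\cdot,\liminf\K[u])$ wherever this lower limit is positive. Fatou's lemma now gives two facts.
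\begin{itemize}
\item[(a)] If $u(t,\cdot)$ has an integrable upper bound independent of $t$, then $\overline u\le G(\cdot,\K[\overline u])$ on $\Ob$.
\item[(b)] If $\mu_\Om<0$, then $\underline u>0$ and $\underline u\ge G(\cdot,\K[\underline u])$ on $\Ob$. Indeed, by Proposition \ref{mu}(iii), $u(t,\cdot)\ge\theta\zeta$ for $t\ge1$ and some $\theta>0$.
\end{itemize}

\subsection*{Case (i)}
Here $q:=1/b^+$ satisfies $\rho(q)\le1$. Let $\psi>0$ be an associated eigenfunction. For each $c>0$, the function $U_c:=cq\psi\in L^1$ is bounded away from $0$ and satisfies $0<\K[U_c]\le bU_c\le H(\cdot,U_c)$ a.e. So it is a barrier and a supersolution. Taking $c$ large, (a) shows that $\overline u$ is a subsolution. By Lemma \ref{comp}, $\overline u\le U_c$ for every $c>0$. Hence $\overline u=0$ a.e., and we conclude by dominated convergence.

\subsection*{Case (ii)}
For large $C\ge1$, the function $Cu_\la$ is a barrier lying above $u^0$. By (a), (b) and Lemma \ref{comp}, $\overline u\le u_\la\le\underline u$ a.e. Thus, on all of $\Ob$,
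$$\overline u\le G(\cdot,\K[\overline u])\le u_\la\le G(\cdot,\K[\underline u])\le\underline u .$$
This is the pointwise convergence. Dominated convergence gives the convergence in $L^r$ for $r<\infty$. In particular $\K[u]\to v:=\K[u_\la]$ uniformly.

Let $E\subset\Ob\setminus\Sigma$ be compact and $0<2\eta<\min v$. Since $G(\cdot,v)$ is bounded on $E$, \eqref{ode} shows that $G(x,v(x)-2\eta)\le u(t,x)\le G(x,v(x)+2\eta)$ after a time independent of $x\in E$. By \eqref{sub}, the convergence is uniform on $E$. This also covers $r=\infty$, since then $\Sigma=\emptyset$.

\subsection*{Case (iii)}
Now $\mu_\Om<0$ and there is no positive solution. By (b) and Lemma \ref{comp}(ii), $\underline u\notin L^1$. So $\underline u\equiv+\infty$ by Lemma \ref{spread}. Fatou's lemma, applied on finitely many balls of radius $\eps_0/2$ covering $\Ob$, gives $\min_{\Ob}\K[u](t,\cdot)\to\infty$. Hence, for any $L>0$, there is a time after which $\partial_tu\ge1$ wherever $u\le L$. It follows that $\min_{\Ob}u(t,\cdot)\to\infty$.
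\end{proof}

\section{Examples}\label{s-ex}

In all the examples $a_1\equiv1$, and $a_0$ is chosen so that $b_\la$ has the stated form. For a constant kernel $K\equiv\kappa$ we have $\rho(q)=\kappa\int_\Om q$.

\begin{example}[Blow-up at a single point]\label{ex1}
Let $\Om$ be the ball $\{|x|<2\}$ of $\R^3$, and take
$$K\equiv\kappa,\qquad b_\la=|x|^2-\la,\qquad\beta=\big((|x|-1)^+\big)^\gamma .$$
The refuge is the closed unit ball, $R(0)=4\pi\kappa$ and $\rho(1/b_0)=8\pi\kappa$. So for $\frac1{8\pi}<\kappa\le\frac1{4\pi}$ we have $\la^*<0=\la^{**}=\la^\sharp$.

If $\kappa<\frac1{4\pi}$ we are in case (A), since $W_0\le|x|^{-2}$. The solutions blow up at the origin only, and their mass stays bounded.

If $\kappa=\frac1{4\pi}$ we are in case (C), with constant $\psi$ and $\psi^*$. Then $D_\la$ is a constant multiple of $|\la|\int_0^1(r^2+|\la|)^{-1}dr\sim\frac\pi2|\la|^{1/2}$. For $\gamma\ne p$, Corollary \ref{cor} gives
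$$m_\la\sim C|\la|^{-\frac{\max\{p,\gamma\}}{2(p-1)}}.$$
This exponent is half of the one obtained when $b_\ell>0$ on $\om$, for then $D_\la$ is of order $\ell-\la$.
\end{example}

\begin{example}[Concentration on the boundary of the refuge]\label{ex2}
Keep $\Om$, $K$ and $\beta$, but take $b_\la=\big((1-|x|)^+\big)^{1/2}-\la$, with $\kappa$ so small that $R(0)<1$. Again $\la^*<0=\la^{**}=\la^\sharp$, and now $W_0=\beta^{-1/p}$ outside $\om$. If $\gamma<p$ we are in case (A), and the blow-up set is the unit sphere. If $\gamma\ge p$ we are in case (B): the blow-up is complete, and a positive fraction of the mass concentrates on the unit sphere. Neither the linear operator nor the refuge depends on $\gamma$.
\end{example}

\begin{example}[A point refuge]\label{ex3}
Let $\Om\ni0$ and $K$ be as in \eqref{hyp}, and take $b_\la=-\la$ and $\beta=|x|^\gamma$. Then $R\equiv0$ and $\la^*<0=\la^{**}$. We have $W_0=|x|^{-\gamma/p}$, and $W_\la$ is comparable to $|x|^{-\gamma/(p-1)}$ for $\la>0$. There are three regimes.
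\begin{itemize}
\item If $\gamma<n(p-1)$, then $\la^\sharp=+\infty$. For every $\la\ge\la^{**}$ there is an unbounded steady state of finite mass, and it attracts all positive solutions of \eqref{parab}.
\item If $n(p-1)\le\gamma<np$, the branch ends at $\la^\sharp=0$ with an unbounded integrable solution.
\item If $\gamma\ge np$, the blow-up at $\la^\sharp=0$ is complete and $u_\la/m_\la$ converges to the Dirac mass at $0$.
\end{itemize}
When $\gamma>np$, let $h>0$ solve $|\la|h+m_\la^{p-1}|x|^\gamma h^p=K(0,0)$ in $\R^n$. Its integral outside $\Om$ is $O(m_\la^{1/p-1})$, so \eqref{rateB} says that $\int_{\R^n}h\to1$. By scaling, this integral is a constant multiple of $m_\la^{-n(p-1)/\gamma}|\la|^{np/\gamma-1}$. Therefore
$$m_\la\sim C|\la|^{-\frac{\gamma-np}{n(p-1)}}.$$
\end{example}

\begin{example}[A refuge with empty interior]\label{ex4}
In \cite{Cov15} the integral term is dropped from the definition of $\mu_\om$ when $\om$ has empty interior. This is legitimate if $|\om|=0$, but not in general. Let $\Om=(0,1)$, $K\equiv1$, $b_\la=-\la$ and $\beta=\operatorname{dist}(\cdot,\om)$, where $\om$ is a Cantor set of positive measure. By Theorem \ref{thm1}, a positive solution exists exactly for $-1<\la<-|\om|$. The threshold depends on $|\om|$, so the integral term has to be kept in \eqref{cov}, as we have done.
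\end{example}

\end{document}
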